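\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\hx}{\hat\xi}
\newcommand{\dbl}{d_{\mathrm{bL}}}
\newcommand{\tv}[1]{\lVert#1\rVert_{\mathrm{TV}}}
\newcommand{\ninf}[1]{\lVert#1\rVert_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sG}{\mathsf{G}}

\title[Diffusions on Erd\H os-R\'enyi graphs from arbitrary initial data]{Interacting diffusions on Erd\H os-R\'enyi graphs from arbitrary initial data: Law of Large Numbers, Large Deviations and the exact size of the error}
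\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ diffusions in $\R^d$ that interact along an Erd\H os-R\'enyi graph with mean degree $np_n\to\infty$. For almost every graph we prove a Law of Large Numbers with the optimal rate $(np_n)^{-1/2}$, simultaneously for all initial data with bounded logarithmic moment, including those chosen by looking at the graph. Convergence itself needs no moment. The interaction is either bounded and measurable, with elliptic noise, or bounded and Lipschitz, with possibly degenerate noise. In the elliptic case every event has the same Large Deviation cost as on the complete graph, up to an explicit error; this can fail for degenerate noise. In the elliptic case we also expand the empirical measure to first order, uniformly in the initial datum. It follows that the bias produced by the worst placement of the initial positions on the graph is $(\sG+o(1))\sqrt{(1-p_n)/(np_n)}$, where $\sG$ is the ground state energy of an explicit spin glass.
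\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations, the models and the main question}
Mean field equations are routinely used for systems in which each unit sees only a small random part of the population. Coppini, Dietert and Giacomin \cite{CDG} justified this for diffusions on Erd\H os-R\'enyi (ER) graphs, at the level of the Law of Large Numbers (LLN) and of the Large Deviation Principle (LDP), when the mean degree is at least of order $\log n$ and the initial datum is independent of the graph. A configuration produced by the past evolution of the network does not have this independence. We therefore ask how wrong the mean field description can be when nothing is known about how the initial positions are assigned to the vertices.

Let $\xi=\{\xi_{i,j}\}_{i,j\le n}$ be independent Bernoulli variables of parameter $p=p_n\in(0,1]$. The graphs for different $n$ are realized, in an arbitrary way, on one probability space with law $\bbP$. We set $\hx_{i,j}:=\xi_{i,j}-p$ and $D_i:=\sum_j\xi_{i,j}$, and we assume throughout that
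\begin{equation}\label{eq:np}
\lim_{n\to\infty}np_n\,=\,\infty\,.
\end{equation}
Fix $T>0$. For $x=(x_1,\dots,x_n)\in(\R^d)^n$ consider on $[0,T]$ the system
\begin{equation}\label{eq:sys}
\dd\theta^i_t\,=\,F(\theta^i_t)\dd t+\frac1{np}\sum_{j=1}^n\xi_{i,j}\Gamma(\theta^i_t,\theta^j_t)\dd t+\sigma(\theta^i_t)\dd B^i_t\,,\qquad\theta^i_0=x_i\,,
\end{equation}
driven by independent $d$-dimensional Brownian motions. The functions $F:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are Lipschitz, and $\Gamma:\R^d\times\R^d\to\R^d$ is bounded and measurable. In addition, one of the following holds:
\begin{itemize}
\item[(E)] $\sigma$ is bounded and $\sigma\sigma^{\mathsf T}\ge\sigma_-^2\,\mathrm{Id}$ for some $\sigma_->0$;
\item[(L)] $\Gamma$ is Lipschitz.
\end{itemize}
Under (E) solutions are meant in the weak sense; they exist and are unique in law by Girsanov's theorem. The law of \eqref{eq:sys} for a given graph is $\bP^\xi_x$. The law of the complete graph system, in which $\xi_{i,j}/p$ is replaced by $1$, is $\bar\bP_x$.

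For $y\in(\R^d)^n$ we write $m_y:=\frac1n\sum_i\delta_{y_i}$, and $\mu^n_t:=m_{\theta_t}$ is the empirical measure. We set $\la f,\nu\ra:=\int f\dd\nu$, $\tv{\nu}:=\sup_{\ninf f\le1}\la f,\nu\ra$ and $\Gamma[\nu](y):=\int\Gamma(y,z)\nu(\mathrm dz)$. The distance $\dbl(\nu,\nu')$ is the supremum of $\la f,\nu-\nu'\ra$ over $1$-Lipschitz $f$ with values in $[0,1]$. It metrizes weak convergence, and it is the transport distance for the cost $|y-z|\wedge1$.

The mean field description is the McKean-Vlasov flow $\mu^\nu_t$ started at a probability $\nu$:
\begin{equation}\label{eq:nl}
\dd\gp_t\,=\,\big(F+\Gamma[\mu^\nu_t]\big)(\gp_t)\dd t+\sigma(\gp_t)\dd B_t\,,\qquad\mu^\nu_t=\mathrm{Law}(\gp_t)\,,\quad\mu_0^\nu=\nu\,.
\end{equation}
This problem is well posed (Lemma~\ref{lem:stab}). We denote by $q^\nu_t(a,\cdot)$ the law at time $t$ of the solution of the same stochastic equation, with the flow $\mu^\nu$ frozen, started at $a\in\R^d$. Thus $\mu^\nu_t=\int q^\nu_t(a,\cdot)\nu(\mathrm da)$.

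\subsection{Aim of the paper}
It is known that \eqref{eq:np} suffices for a qualitative LLN when $\Gamma$ is smooth and the noise is additive \cite{OR,CLP}. Our first aim is to prove both theorems of \cite{CDG} under \eqref{eq:np}, in a quantitative form, for all initial data at once and with no continuity of $\Gamma$ in the elliptic case. Our second aim is to go beyond orders of magnitude. We identify the leading term of the error for each initial datum, and then its maximum over all the ways of placing given initial positions on the graph.

\section{Main results}

The constants $c,C>0$ may change from line to line and, unless stated otherwise, depend only on $d,T,F,\Gamma,\sigma$. We say that a statement holds \emph{eventually} if for $\bbP$-almost every $\xi$ it holds for all $n\ge n_0(\xi)$. The null set and $n_0$ never depend on the initial datum, test function or event under consideration. The error is measured by
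\begin{equation}\label{eq:eps}
\gep_n(x)\,:=\,\sqrt{\frac{\ell_n(x)}{np}}\,,\qquad\ell_n(x)\,:=\,\frac1n\sum_{i=1}^n\min\big(\log(e+|x_i|),\,np\big)\,.
\end{equation}
For every $R>0$ we have $\gep_n(x)^2\le\log(e+R)/(np)+m_x(|y|>R)$. Hence $\gep_n\to0$ along any sequence of data with tight empirical measures. If the logarithmic moments $\la\log(e+|\cdot|),m_x\ra$ are bounded, then $\gep_n=O((np)^{-1/2})$.

\begin{theorem}\label{th:LLN}
Assume {\rm(E)} or {\rm(L)}.
\begin{enumerate}
\item Eventually, for all $x$, all $t\le T$ and all $1$-Lipschitz $f:\R^d\to[0,1]$,
\[
\bE^\xi_x\big[\la f,\mu^n_t-\mu^{m_x}_t\ra^2\big]\,\le\,C\gep_n(x)^2\,.
\]
Under {\rm(E)} this holds for all measurable $f:\R^d\to[0,1]$.
\item For $\bbP$-almost every $\xi$, every sequence $x=x^{(n)}$ such that $m_x$ converges weakly to a probability $\mu_0$, and every $\delta>0$,
\[
\limsup_{n\to\infty}\frac1n\log\bP^\xi_x\Big(\sup_{t\le T}\dbl(\mu^n_t,\mu^{\mu_0}_t)>\delta\Big)\,<\,0\,.
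\]
In particular $\mu^n_\cdot\to\mu^{\mu_0}_\cdot$ almost surely in $C^0([0,T];\mathcal P(\R^d))$.
\end{enumerate}
\end{theorem}

\subsection{Large Deviations}
The comparison with the complete graph holds for every event, whether or not it is a function of the empirical measure.

\begin{theorem}\label{th:LD}
Assume {\rm(E)}. Eventually, for all $x$ and all Borel sets $A\subset C^0([0,T];\R^d)^n$,
\begin{equation}\label{eq:LD}
\sqrt{-\log\bP^\xi_x(A)}\,\le\,\Big(1+\frac C{\sqrt{np}}\Big)\sqrt{-\log\bar\bP_x(A)}+C\sqrt n\,\gep_n(x)\,,
\end{equation}
and the same holds with $\bP^\xi_x$ and $\bar\bP_x$ exchanged.
\end{theorem}

Thus, for any data $x^{(n)}$ with tight empirical measures and any events $A_n$, the sequences $\frac1n\log\bP^\xi_x(A_n)$ and $\frac1n\log\bar\bP_x(A_n)$ have the same limit points. Every LDP of speed $n$ for the complete graph therefore holds on the ER graph, with the same rate function. This applies in particular to the empirical measure of the trajectories $L_n:=\frac1n\sum_i\delta_{\theta^i_\cdot}$, whose complete graph LDP is studied in \cite{BDF}. The same is true at every speed much larger than $n\gep_n^2$.

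In view of Theorem~\ref{th:LLN} one may expect that (E) can be replaced by (L). This is false, even for dense graphs.

\begin{proposition}\label{prop:counter}
Let $d=T=1$, $p_n=1/2$, $F\equiv-1$, $\sigma(y)=\min(y_+,1)$, $\Gamma(y,z)=1+\sigma(z)$ and $x=0$. Let $A_n$ be the event that at least $n/8$ particles reach $1/2$. Then $\bar\bP_x(A_n)=0$, while eventually $\bP^\xi_x(A_n)\ge e^{-Cn}$.
\end{proposition}

In this example the complete graph system stays at $0$, so its rate function is infinite except at one point. Since $A_n$ asks $L_n$ to lie in a closed set that avoids this point, the ER system violates the corresponding upper bound.

\subsection{The first order correction and the worst initial datum}
Assume (E) and let $U_t$ be the semigroup of the diffusion with drift $F$ and diffusion coefficient $\sigma$. Given a probability $\nu$ and a bounded measurable $f$, let $v$ solve the linear equation
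\begin{equation}\label{eq:v}
\begin{gathered}
v_t\,=\,\nabla U_{T-t}f+\int_t^T\nabla U_{s-t}h_s\dd s\,,\qquad t<T\,,\\
h_s(y):=\int\big(G_s(y,z)+G_s(z,y)\big)\mu^\nu_s(\mathrm dz)\,,\qquad G_s(y,z):=v_s(y)\cdot\Gamma(y,z)\,.
\end{gathered}
\end{equation}
So $v$ is the gradient of the solution of the backward linearized McKean-Vlasov equation with final value $f$. The \emph{response kernel}
\begin{equation}\label{eq:K}
K^{\nu,f}(a,b)\,:=\,\int_0^T\big\la G_t\,,\,q^\nu_t(a,\cdot)\otimes q^\nu_t(b,\cdot)\big\ra\dd t
\end{equation}
is bounded and Lipschitz (Lemma~\ref{lem:K}), and does not involve the graph.

\begin{theorem}\label{th:exp}
Assume {\rm(E)}. Eventually, for all $x$ and all measurable $f$ with $\ninf f\le1$,
\begin{equation}\label{eq:exp}
\la f,\mu^n_T-\mu^{m_x}_T\ra\,=\,\frac1{n^2p}\sum_{i,j=1}^n\hx_{i,j}K^{m_x,f}(x_i,x_j)+\mathcal M+\mathcal R\,,
\end{equation}
where $\bE^\xi_x\mathcal M=0$, $\bE^\xi_x\mathcal M^2\le C/n$ and $\bE^\xi_x|\mathcal R|\le C\gep_n(x)^2$.
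\end{theorem}

For a permutation $\pi$ let $\pi x:=(x_{\pi(i)})_{i\le n}$. All the data $\pi x$ have the same empirical measure, hence the same mean field prediction and the same kernel. To describe the worst of them, let $g_{i,j}$ be independent standard Gaussian variables and set
\[
\sG_n(K,y)\,:=\,n^{-3/2}\,\bbE\max_\pi\sum_{i,j=1}^ng_{i,j}K(y_{\pi(i)},y_{\pi(j)})\,.
\]
If $\nu$ has finite support, the ground state energy $\sG(K,\nu)$ is the limit of $\sG_n(K,y)$ when the $y_i$ lie in the support of $\nu$ and $m_y\to\nu$ (Lemma~\ref{lem:limit}). For a general $\mu_0$, we define $\sG(K,\mu_0)$ as the limit of $\sG(K,\nu)$ along finitely supported $\nu\to\mu_0$ with bounded logarithmic moments. The existence of this limit for response kernels is part of the next statement.

\begin{theorem}\label{th:worst}
Assume {\rm(E)} and $\limsup_np_n<1$. For $\bbP$-almost every $\xi$ the following holds. Let $x=x^{(n)}$ be any sequence with bounded logarithmic moments such that $m_x\to\mu_0$. Then, uniformly over measurable $f$ with $\ninf f\le1$,
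\begin{equation}\label{eq:worst}
\lim_{n\to\infty}\sqrt{\frac{np}{1-p}}\,\max_\pi\,\bE^\xi_{\pi x}\la f,\mu^n_T-\mu^{m_x}_T\ra\,=\,\sG(K^{\mu_0,f},\mu_0)\,.
\end{equation}
The limit is positive if and only if $K^{\mu_0,f}$ is not constant on $(\operatorname{supp}\mu_0)^2$. Moreover
\begin{equation}\label{eq:worstTV}
\lim_{n\to\infty}\sqrt{\frac{np}{1-p}}\,\max_\pi\,\tv{\bE^\xi_{\pi x}\mu^n_T-\mu^{m_x}_T}\,=\,\sup_{\ninf f\le1}\sG(K^{\mu_0,f},\mu_0)\,<\,\infty\,.
\end{equation}
\end{theorem}

If $p_n\to0$, then $\mathcal M$ is negligible on this scale. Since $\sG(-K,\cdot)=\sG(K,\cdot)$, in that case \eqref{eq:worst} also holds with an absolute value inside the expectation.

\begin{rem}[The Kuramoto model]
Let $d=1$, $F=0$, $\sigma=1$, $\Gamma(y,z)=J\sin(z-y)$, $f(y)=\cos2y$, and let $\mu_0$ be uniform on the two phases $0$ and $\pi$. By symmetry $\Gamma[\mu^{\mu_0}_t]=0$ and $h_t=0$, so $v_t(y)=-2e^{-2(T-t)}\sin2y$. A Gaussian integral gives, on the support of $\mu_0$,
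\[
K^{\mu_0,f}(a,b)\,=\,\kappa\cos a\cos b\,,\qquad\kappa=J\big(e^{-T}-\tfrac43e^{-2T}+\tfrac13e^{-5T}\big)\,.
\]
This is the Sherrington-Kirkpatrick model at zero magnetization. The limit in \eqref{eq:worst} is $\sqrt2\,|\kappa|\,\mathsf P_*$, where $\mathsf P_*\approx0.7632$ is the Parisi constant (see \cite{DMS}).
\end{rem}

\begin{rem}[Optimality]
Let $d=1$, $F=0$, $\sigma=\Gamma=1$ and $x=0$. Then $\theta^i_t=t+tc_i+B^i_t$ with $c_i=D_i/(np)-1$. If $np$ is bounded along a subsequence, the $c_i$ do not concentrate at $0$ and the LLN fails, so \eqref{eq:np} is necessary. Now let $np\to\infty$ and $p\to0$, so that $\sum_ic_i^2\sim1/p$. The event $\{\sum_ic_i(\theta^i_T-T)\ge T\sum_ic_i^2\}$ has probability $1/2$ under $\bP^\xi_x$ and at most $\exp(-T\sum_ic_i^2/2)$ under $\bar\bP_x$. So the last term in \eqref{eq:LD} has the right order. For $f(y)=\cos(y-T)$ the sum in \eqref{eq:exp} vanishes and $\bE^\xi_x\mathcal R=e^{-T/2}\frac1n\sum_i(\cos(Tc_i)-1)$, which is of order $1/(np)$. So the bound on $\mathcal R$ has the right order too.
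\end{rem}

\subsection{A look at earlier work}
The LLN for chaotic initial data on nearly regular graphs is due to Delattre, Giacomin and Lu\c con \cite{DGL}. The two theorems of \cite{CDG} need $d=1$, a Lipschitz $\Gamma$, $\liminf np/\log n>0$ and a datum independent of the graph. Oliveira and Reis \cite{OR} reached \eqref{eq:np} for the LLN and the LDP, with independent identically distributed initial positions, additive noise and differentiable coefficients. Their tool is the $\ell^\infty\to\ell^1$ norm of $\hx$, and the seminorm of Section~\ref{sec:graph} is a variant of it. Coppini, Lu\c con and Poquet \cite{CLP} proved the LLN under \eqref{eq:np} for data that depend on the graph, on the circle, with additive noise and smooth $\Gamma$. For $np^4\to\infty$ they also showed that $\frac1{n^2p}\sum\hx_{i,j}\delta_{(x_i,x_j)}$ enters the Central Limit Theorem when it is of order $n^{-1/2}$. This is the closest precedent for \eqref{eq:exp}.

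For finite state Markov processes, Keliger \cite{Kel} showed that quasi-randomness of the graph characterizes the validity of the mean field limit. In that setting, for $np\ge n^\alpha$, Dionigi and Keliger \cite{DK} proved that the worst error is $O((np)^{-1/2})$, with an example attaining this order, and obtained $O((np)^{-1}+n^{-1/2})$ for nearly homogeneous data. Lacker, Yeung and Zhou \cite{LYZ} give sharp entropy estimates, covering bounded interactions, with respect to a product measure that still depends on the graph. We know of no earlier result that identifies the constant in the worst case error, or that gives \eqref{eq:LD} or \eqref{eq:exp} uniformly in the datum.

Several of our tools are borrowed. Girsanov's theorem is used for this problem in \cite{CDG}. The Gronwall argument for the relative entropy is that of Jabin and Wang \cite{JW}, and Lemma~\ref{lem:tri} is a form of F\"ollmer's identification of entropy with the energy of a drift. The backward linearized equation is standard in weak error analysis, see for example \cite{DT}. The link between optimization on graphs of large degree and spin glasses is due to Dembo, Montanari and Sen \cite{DMS}, and we use Lindeberg's method in the spirit of \cite{CH}. The spin glass in Theorem~\ref{th:worst} is in general not convex. For the existence of its limit we rely on the recent theorem of Ho \cite{Ho}; see also Chen, Ho and Issa \cite{CHI}.

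Section~\ref{sec:pre} collects the preliminary estimates. Theorem~\ref{th:LLN} is proved in Section~\ref{sec:LLN}, the Large Deviation results in Section~\ref{sec:LD}, and Theorems~\ref{th:exp} and~\ref{th:worst} in Section~\ref{sec:exp}.

\section{Preliminary estimates}\label{sec:pre}
From now on $np\ge1$, so that $\ell_n\ge1$ and $n\gep_n^2\ge1/p\ge1$. We set
\[
\Lambda_t:=\log(eT/t)\,,\qquad w(y):=(e+|y|)^{-d-1}\,,\qquad\phi(y):=\frac{|y|^2}{1+|y|^2}\,,
\]
and we note that
\begin{equation}\label{eq:phi}
(|y|\wedge1)^2+|\nabla\phi(y)|^2+|y||\nabla\phi(y)|+|y|^2|\nabla^2\phi(y)|\,\le\,C\phi(y)\,.
\end{equation}

\subsection{The nonlinear process}
Assume (E). By \cite[Theorem 1.2]{MPZ}, if $b(t,y)$ is measurable and $\ninf b\le\ninf\Gamma$, the diffusion with drift $F+b$ and coefficient $\sigma$ has a transition density that satisfies, for $0<t\le T$,
\[
q_t(a,y)+\sqrt t\,|\nabla_aq_t(a,y)|\,\le\,Ct^{-d/2}\exp\big(-c|y-\vartheta_t(a)|^2/t\big)\,.
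\]
Here $\vartheta$ is the flow of a mollification of the drift, so $|\vartheta_t(a)|\le C(1+|a|)$. Hence, uniformly in $\nu$,
\begin{gather}
q^\nu_t(a,y)\,\le\,Ct^{-d/2}\,w(y)/w(a)\,,\label{eq:dens}\\
\tv{q^\nu_t(a,\cdot)-q^\nu_t(a',\cdot)}\le Ct^{-1/2}|a-a'|\,,\qquad\ninf{\nabla U_th}\le Ct^{-1/2}\ninf h\,.\label{eq:grad}
\end{gather}
If $\dd X_t=(F(X_t)+b_t)\dd t+\sigma(X_t)\dd B_t$ with $b$ bounded and progressively measurable, then for bounded measurable $h$
\begin{equation}\label{eq:duh}
h(X_t)\,=\,U_th(X_0)+\int_0^t\nabla U_{t-s}h(X_s)\cdot\big(b_s\dd s+\sigma(X_s)\dd B_s\big)\,.
\end{equation}
Indeed, $U_th$ solves Kolmogorov's equation classically for $t>0$, so It\^o's formula applies to $U_{t-s}h(X_s)$ for $s<t$. This process tends to $h(X_t)$ as $s\uparrow t$, by martingale convergence under the equivalent measure that removes $b$. The same formula and \eqref{eq:grad} show that the stochastic integral is a martingale bounded by $C\ninf h(1+\ninf b)$.

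\begin{lemma}\label{lem:stab}
Under {\rm(E)} or {\rm(L)} the problem \eqref{eq:nl} has a unique solution in law for every $\nu$. With $\delta:=\dbl(\nu,\nu')$ we have $\sup_{t\le T}\dbl(\mu^\nu_t,\mu^{\nu'}_t)\le C\sqrt\delta$. Under {\rm(E)}, moreover,
\[
\tv{\mu^\nu_t-\mu^{\nu'}_t}\le C\delta\,t^{-1/2}\,,\qquad\sup_a\tv{q^\nu_t(a,\cdot)-q^{\nu'}_t(a,\cdot)}\le C\delta\,.
\]
\end{lemma}

\begin{proof}
Let $\gp,\gp'$ solve the stochastic equation in \eqref{eq:nl} with given flows $\mu,\mu'$ in the drift and initial laws $\nu,\nu'$. Call $\tilde\mu,\tilde\mu'$ their marginals.

Under (L), use one Brownian motion and an optimal coupling of $\nu$ and $\nu'$. It\^o's formula, \eqref{eq:phi} and Gronwall's lemma give
\[
c\,\dbl(\tilde\mu_t,\tilde\mu'_t)^2\,\le\,\bE\phi(\gp_t-\gp'_t)\,\le\,C\delta+C\int_0^t\dbl(\mu_s,\mu'_s)^2\dd s\,.
\]
Under (E), taking expectations in \eqref{eq:duh} gives, for $\ninf h\le1$,
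\begin{equation}\label{eq:stab}
\la h,\tilde\mu_t-\tilde\mu'_t\ra\,\le\,\la U_th,\nu-\nu'\ra+C\int_0^t\frac{\tv{\tilde\mu_s-\tilde\mu'_s}+\tv{\mu_s-\mu'_s}}{\sqrt{t-s}}\dd s\,.
\end{equation}
For $\nu=\nu'$ these inequalities give existence and uniqueness by Picard iteration. The claim under (L) then follows from Gronwall's lemma.

Under (E) the first term on the right of \eqref{eq:stab} is at most $C\delta t^{-1/2}$, and iterating \eqref{eq:stab} gives the bound on $\tv{\mu^\nu_t-\mu^{\nu'}_t}$. The integral in \eqref{eq:stab} is then at most $C\delta$. If $h$ is $1$-Lipschitz, then $U_th$ is $C$-Lipschitz, and this gives the bound on $\dbl$. The last claim follows from \eqref{eq:stab} with the flows $\mu^\nu,\mu^{\nu'}$ and both processes started at $a$.
\end{proof}

Let $\bQ_x$ be the law of $n$ independent solutions of the stochastic equation in \eqref{eq:nl}, with frozen flow $\mu^{m_x}$, started at $x_1,\dots,x_n$. Let $Y,Z$ be independent and distributed as the configuration at time $t$ under $\bQ_x$. The average of the laws of the $Y_i$ is $\mu^{m_x}_t$. For measurable $g$ with $\ninf g\le1$ we have
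\begin{equation}\label{eq:hoef}
\bE\exp\Big(c\sum_{i=1}^n\la g(Y_i,\cdot),m_Y-\mu^{m_x}_t\ra^2\Big)\,\le\,C\,,
\end{equation}
and the same holds with $g(Z_i,\cdot)$ in place of $g(Y_i,\cdot)$. Indeed, by Jensen's inequality it suffices to replace the sum by $n$ times its $i$-th term. With $g(Z_i,\cdot)$ the bound is then Hoeffding's inequality, conditionally on $Z_i$. The other case follows, because resampling $Y_i$ inside $m_Y$ changes the bracket by at most $2/n$.

\subsection{The graph}\label{sec:graph}
For a real $n\times n$ matrix $a$ define the seminorm $[a]$ by
\[
[a]^2\,:=\,\frac1{np}\max_{s\in[-1,1]^n}\max\Big\{\sum_i\Big(\sum_j\hx_{i,j}a_{i,j}s_j\Big)^2,\ \sum_j\Big(\sum_i\hx_{i,j}a_{i,j}s_i\Big)^2\Big\}\,.
\]
If the entries are in $\R^d$ we also take the maximum over the $d$ components. Let $\mathcal D_n$ be the event that $\sum_i(D_i-np)^2\le2n^2p$ and that the same holds for the column sums of $\xi$.

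\begin{lemma}\label{lem:one}
We have $\sum_n\bbP(\mathcal D_n^c)<\infty$. For every deterministic $a$ with $\ninf a\le1$,
\[
\bbE\big[\ind_{\mathcal D_n}\exp([a]^2/8)\big]\,\le\,e^{Cn}\,.
\]
\end{lemma}

\begin{proof}
The variables $(D_i-np)^2/(np)$ are independent and have mean at most $1$. Their fourth moments are bounded, by Bernstein's inequality and $np\ge1$. The same holds for columns, so $\bbP(\mathcal D_n^c)=O(n^{-2})$.

By convexity the maximum over $s$ is attained on $\{-1,1\}^n$. At the price of a factor $2d\,2^n$ we may therefore fix $s$ and a component, and consider rows. Let $S_i:=\sum_j\hx_{i,j}a_{i,j}s_j$ and $X_i:=\min(|S_i|,3np)^2/(np)$. The $X_i$ are independent. Bernstein's inequality gives $\bbP(X_i\ge u)\le2e^{-u/4}$, so $\bbE e^{X_i/8}\le3$. Since $|S_i|\le D_i+np$, the inequality $|S_i|>3np$ forces $D_i>2np$ and $|S_i|\le3(D_i-np)$. Hence $\sum_iS_i^2/(np)\le\sum_iX_i+18n$ on $\mathcal D_n$.
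\end{proof}

By Markov's inequality and the Borel-Cantelli Lemma, eventually
\begin{equation}\label{eq:ones}
[\ind]^2\le Cn\,,\qquad\sum_i\big(D_i/(np)\big)^2\le Cn\,,
\end{equation}
where $\ind$ is the matrix with all entries equal to $1$. For configurations $y,z$ put
\[
N(y,z):=\big[(\Gamma(y_i,z_j))_{i,j}\big]^2\,,\qquad c_i(y):=\frac1{np}\sum_j\hx_{i,j}\Gamma(y_i,y_j)\,.
\]
The vector $c_i$ is the difference between the drifts of $\bP^\xi_x$ and $\bar\bP_x$, and
\begin{equation}\label{eq:cN}
\sum_i|c_i(y)|^2\,\le\,d\,N(y,y)/(np)\,.
\end{equation}

We will discard particles that are very far away. Add a point $\partial$ to $\R^d$, with $\Gamma(\partial,\cdot)=\Gamma(\cdot,\partial)=0$ and $w(\partial)=1$. For $J\subset\{1,\dots,n\}$ let $y^J$ be obtained from $y$ by replacing the coordinates in $J$ with $\partial$. Then \eqref{eq:ones} implies that for all $y,z,J$
\begin{equation}\label{eq:lost}
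N(y,z)\,\le\,2N(y^J,z^J)+C\big(n+np|J|\big)\,.
\end{equation}
To see this, note that the two matrices differ entrywise by at most $\ninf\Gamma(\ind_J(i)+\ind_J(j))$, and that $|\hx_{i,j}|\le\hx_{i,j}+2p$. In the seminorm of the difference, the $i$-th row sum is thus at most $\ninf\Gamma$ times
\[
\Big|\sum_j\hx_{i,j}\Big|+\Big|\sum_{j\in J}\hx_{i,j}\Big|+2np\ind_J(i)+2p|J|\,.
\]
The squares of these numbers add up to at most $np(8[\ind]^2+32np|J|)$. Columns are treated in the same way.

The next proposition is what makes all our results uniform in $x$. In the elliptic case the idea is that, by \eqref{eq:dens}, the laws of the configurations at time $t$ are all dominated by one measure that does not depend on the graph.

\begin{proposition}\label{prop:unif}
\begin{enumerate}
\item Under {\rm(L)}, eventually $N(y,y)\le Cn\ell_n(y)$ for all $y\in(\R^d)^n$.
\item Under {\rm(E)}, eventually the following holds for all $\nu,x,x'$ and $0<t\le T$. If $Y$ and $Z$ are independent, with laws $\bigotimes_iq^\nu_t(x_i,\cdot)$ and $\bigotimes_iq^\nu_t(x'_i,\cdot)$, then
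\begin{equation}\label{eq:master}
\bE e^{cN(Y,Y)}+\bE e^{cN(Y,Z)}\,\le\,\exp\big(Cn\Lambda_t(\ell_n(x)+\ell_n(x'))\big)\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathbb L_k:=2^{-k}\mathbb Z^d\cup\{\partial\}$, so that $\sum_{u\in\mathbb L_k}w(u)\le C2^{kd}$. For $z\in\mathbb L_k^n$ and $k\ge1$, let $z^-$ be obtained by rounding all coordinates down to $\mathbb L_{k-1}$, keeping $\partial$ fixed. Set
\[
a^{k,z}_{i,j}:=2^k\big(\Gamma(z_i,z_j)-\Gamma(z_i^-,z_j^-)\big)\quad(k\ge1)\,,\qquad a^{0,z}_{i,j}:=\Gamma(z_i,z_j)\,.
\]
These entries are bounded by $C$, so Lemma~\ref{lem:one} gives
\[
\bbE\Big[\ind_{\mathcal D_n}\sum_{z\in\mathbb L_k^n}e^{c[a^{k,z}]^2}\prod_iw(z_i)\Big]\,\le\,e^{Cn(k+1)}\,.
\]
The variable in brackets exceeds $e^{(C+1)n(k+1)}$ with probability at most $e^{-n(k+1)}$, which is summable in $n$ and $k$. So eventually, for all $k$ and $z$,
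\[
[a^{k,z}]^2\,\le\,Cn(k+1)+C\sum_i\log(1/w(z_i))\,.
\]
Given $y$, let $J:=\{i:\log(e+|y_i|)>np\}$, so that $np|J|\le n\ell_n(y)$. Apply the last bound to the successive dyadic roundings of $y^J$. Telescoping gives
\[
N(y^J,y^J)^{1/2}\,\le\,C\sum_{k\ge0}2^{-k}\sqrt{n(k+\ell_n(y))}\,\le\,C\sqrt{n\ell_n(y)}\,,
\]
and we conclude by \eqref{eq:lost}.

(2) Let $\rho$ be the $n$-fold product of the finite measure $w(u)\dd u+\delta_\partial$. By Lemma~\ref{lem:one}, Fubini's theorem, Markov's inequality and Borel-Cantelli, eventually
\begin{equation}\label{eq:rho}
\int e^{cN(y,y)}\rho(\mathrm dy)+\iint e^{cN(y,z)}\rho(\mathrm dy)\rho(\mathrm dz)\,\le\,e^{Cn}\,.
\end{equation}
This event does not involve $\nu,x,x'$ or $t$. Let $J$ be the set of $i$ with $\log(e+|x_i|\vee|x'_i|)>np$, so that $np|J|\le n(\ell_n(x)+\ell_n(x'))$. By \eqref{eq:dens}, the density of $Y^J$ with respect to $\rho$ is at most
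\[
\prod_{i\notin J}\frac{Ct^{-d/2}}{w(x_i)}\,\le\,\exp\big(Cn\Lambda_t\ell_n(x)\big)\,,
\]
and similarly for $Z^J$. Now \eqref{eq:lost} and \eqref{eq:rho} give \eqref{eq:master}, with $c$ halved.
\end{proof}

\section{The Law of Large Numbers: the proof}\label{sec:LLN}
We begin with two entropy estimates for the elliptic case. Let $H_t(R|P)$ be the relative entropy of two laws on path space restricted to $[0,t]$, and $H:=H_T$. We will often use the entropy inequality
\begin{equation}\label{eq:DV}
\bE_R\Phi\,\le\,H_t(R|P)+\log\bE_Pe^\Phi\,,
\end{equation}
valid for functions $\Phi$ of the path up to time $t$. We also set $e_i(t,y):=\Gamma[m_y-\mu^{m_x}_t](y_i)$, which is the difference between the drifts of $\bar\bP_x$ and $\bQ_x$.

\begin{lemma}\label{lem:tri}
Assume {\rm(E)}. Let $P,P'$ be two of the laws $\bP^\xi_x,\bar\bP_x,\bQ_x$, and let $b^i_s$ be the difference of their drifts. If $H(R|P)<\infty$, then
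\[
\sqrt{H_t(R|P')}\,\le\,\sqrt{H(R|P)}+\sqrt{I_t}\,,\qquad I_t:=\frac12\bE_R\int_0^t\sum_i|\sigma(\theta^i_s)^{-1}b^i_s|^2\dd s\,.
\]
\end{lemma}

\begin{proof}
By Girsanov's theorem, $\log(\mathrm dP/\mathrm dP')$ on $[0,t]$ equals $M_t+\frac12\la M\ra_t$, where $M$ is a $P$-martingale with bounded quadratic variation and $\bE_R\la M\ra_t=2I_t$. Applying \eqref{eq:DV} to $\lambda M_t-\frac{\lambda^2}2\la M\ra_t$ gives $\lambda\bE_RM_t\le H(R|P)+\lambda^2I_t$ for all $\lambda>0$. Hence $\bE_RM_t\le2\sqrt{H(R|P)I_t}$. Finally, $H_t(R|P')=H_t(R|P)+\bE_RM_t+I_t$.
\end{proof}

\begin{proposition}\label{prop:ent}
Assume {\rm(E)}. Eventually, for all $x$, for $P\in\{\bP^\xi_x,\bar\bP_x\}$ and for every law $R$,
\[
H(R|\bQ_x)\,\le\,C\big(H(R|P)+n\gep_n(x)^2\big)\,.
\]
\end{proposition}

\begin{proof}
Assume $H(R|P)<\infty$, so that $H(R|\bQ_x)<\infty$ by Lemma~\ref{lem:tri}. By \eqref{eq:DV} and \eqref{eq:hoef} we have $\bE_R\sum_i|e_i(s,\theta_s)|^2\le C(H_s(R|\bQ_x)+1)$. By \eqref{eq:DV}, \eqref{eq:cN} and \eqref{eq:master},
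\begin{equation}\label{eq:cR}
\bE_R\sum_i|c_i(\theta_s)|^2\,\le\,\frac C{np}H_s(R|\bQ_x)+C\Lambda_s\,n\gep_n(x)^2\,.
\end{equation}
The drifts of $P$ and $\bQ_x$ differ by $e_i+c_i$ or by $e_i$, and $\Lambda$ is integrable. So Lemma~\ref{lem:tri} gives
\[
H_t(R|\bQ_x)\,\le\,2H(R|P)+Cn\gep_n(x)^2+C\int_0^tH_s(R|\bQ_x)\dd s\,,
\]
and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LLN}]
\emph{Independent particles.} We first check that (2) holds with $\bQ_x$ in place of $\bP^\xi_x$. The mean measures $\bE_{\bQ_x}L_n$ are tight on path space, because the $m_x$ are tight and the coefficients have uniformly linear growth. On a compact set the $1$-Lipschitz functions with values in $[0,1]$ are totally bounded, and $\la f,L_n\ra$ has variance at most $1/n$ for each of them. Hence $\bE_{\bQ_x}\sup_t\dbl(\mu^n_t,\mu^{m_x}_t)\to0$. By Lemma~\ref{lem:stab} the mean of $\sup_t\dbl(\mu^n_t,\mu^{\mu_0}_t)$ tends to $0$ too. Changing one trajectory changes this variable by at most $1/n$, so the bounded differences inequality gives the exponential bound.

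\emph{Case} (E). Proposition~\ref{prop:ent} gives $H(\bP^\xi_x|\bQ_x)\le Cn\gep_n(x)^2$. Then (1) follows from \eqref{eq:DV} with $\Phi=cn\la f,\mu^n_t-\mu^{m_x}_t\ra^2$ and from \eqref{eq:hoef}. For an event $A$ of positive probability take $R=\bP^\xi_x(\,\cdot\,|A)$. Then $H(R|\bP^\xi_x)=-\log\bP^\xi_x(A)$ and $H(R|\bQ_x)\ge-\log\bQ_x(A)$, so
\[
\bP^\xi_x(A)\,\le\,e^{n\gep_n(x)^2}\,\bQ_x(A)^{1/C}\,.
\]
Since $\gep_n(x)\to0$, this proves (2).

\emph{Case} (L). We first control $\ell_n(\theta_t)$. Let $V(y):=\chi(\log(e+|y|^2))$ with $\chi(u):=np\,u/(np+u)$. Then $\frac1n\sum_iV(y_i)$ is within a constant factor of $\ell_n(y)$, and $(1+|y|)|\nabla V|+(1+|y|)^2|\nabla^2V|\le C$. The interaction term in \eqref{eq:sys} is at most $CD_i/(np)$. So It\^o's formula and \eqref{eq:ones} give
\begin{equation}\label{eq:ellt}
\sup_{t\le T}\ell_n(\theta_t)\,\le\,C\ell_n(x)+C\sup_{t\le T}|M'_t|\,,
\end{equation}
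where $M'$ is a martingale with $M'_0=0$ and $\la M'\ra_T\le C/n$.

Let $\gp=(\gp^i)_{i\le n}$ have law $\bQ_x$ and be driven by the same Brownian motions as $\theta$. Put $S_t:=\frac1n\sum_i\phi(\theta^i_t-\gp^i_t)$. The drift of $\theta^i-\gp^i$ is
\[
F(\theta^i_t)-F(\gp^i_t)+\big\{\Gamma[m_{\theta_t}](\theta^i_t)-\Gamma[m_{\gp_t}](\gp^i_t)\big\}+e_i(t,\gp_t)+c_i(\theta_t)\,.
\]
The squared norm of the term in braces is at most $C(\phi(\theta^i_t-\gp^i_t)+S_t)$. Proposition~\ref{prop:unif}(1) holds for every configuration, so it applies to $\theta_t$. With It\^o's formula, \eqref{eq:phi} and \eqref{eq:cN} we get
\[
S_t\,\le\,C\int_0^t\Big(S_s+\frac1n\sum_i|e_i(s,\gp_s)|^2+\frac{\ell_n(\theta_s)}{np}\Big)\dd s+M_t\,,
\]
where $M$ is a martingale with $M_0=0$ and $\la M\ra_T\le C/n$. Taking expectations and using \eqref{eq:hoef} and \eqref{eq:ellt} gives $\bE S_t\le C\gep_n(x)^2$. Since $\dbl(\mu^n_t,m_{\gp_t})^2\le2S_t$ and $\bE\la f,m_{\gp_t}-\mu^{m_x}_t\ra^2\le1/n$, this proves (1). Applying Gronwall's lemma pathwise gives instead
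\[
\sup_{t\le T}S_t\,\le\,C\Big(\gep_n(x)^2+\sup_{t\le T}|M_t|+\sup_{t\le T}|M'_t|+\frac1n\int_0^T\sum_i|e_i(s,\gp_s)|^2\dd s\Big)\,.
\]
Each of the last three terms exceeds a given positive number with probability exponentially small in $n$. For the martingales this is the exponential martingale inequality. For the integral it follows from \eqref{eq:hoef} and Jensen's inequality in time. Together with the first step, this proves (2).
\end{proof}

\section{Large Deviation results: the proofs}\label{sec:LD}

\begin{proof}[Proof of Theorem~\ref{th:LD}]
Let $P,P'$ be $\bP^\xi_x,\bar\bP_x$ in either order. We may assume $P(A)>0$. Take $R=P(\,\cdot\,|A)$, so that $H(R|P)=-\log P(A)$ and $H(R|P')\ge-\log P'(A)$. In Lemma~\ref{lem:tri} we have $b^i_s=\pm c_i(\theta_s)$. By \eqref{eq:cR} and Proposition~\ref{prop:ent},
\[
I_T\,\le\,\frac C{np}H(R|P)+Cn\gep_n(x)^2\,.
\]
Lemma~\ref{lem:tri} now gives the claim.
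\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The constant path $0$ solves the complete graph system, so $\bar\bP_x(A_n)=0$. On the ER graph
\[
\dd\theta^i_t\,=\,\Big(\frac{2D_i}n-1+\frac2n\sum_j\xi_{i,j}\sigma(\theta^j_t)\Big)\dd t+\sigma(\theta^i_t)\dd B^i_t\,.
\]
Eventually the set $V_+:=\{i:D_i>n/2\}$ has at least $n/3$ elements. Its particles have drift at least $1/n$, so they stay nonnegative by the one dimensional comparison theorem \cite[Chapter VI]{IW}. We will lift them in groups of growing size, each group pushing the next one.

We need two facts about the equation $\dd X=\eta\dd t+\sigma(X)\dd B$.

(a) If $\eta\ge0$ and $X_0\in\{1/2,1\}$, then $X\ge X_0/2$ on $[0,1]$ with probability at least some $c>0$. This follows by comparison with the case $\eta=0$.

(b) If $X_0=0$ and $\eta,\tau\in(0,1]$, then $X_\tau\ge1/2$ with probability at least $\exp(-C\tau^{-1}\log^2(e/(\eta\tau)))$. Indeed, until it hits $1$, $X_t$ equals $\eta\int_0^te^{B_t-B_s-(t-s)/2}\dd s$. By Jensen's inequality this expression is at least $\eta\tau e^{\zeta-\tau/4}$ at $t=\tau$, where $\zeta$ is a centered Gaussian variable of variance $\tau/3$. So $X$ hits $1$ by time $\tau$ if $\zeta\ge\tau/4-\log(\eta\tau)$, and from then on we use (a).

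Let $m:=\lceil\log_2\log n\rceil$. Choose successively sets $S_m,\dots,S_1\subset V_+$ with $|S_k|=\lceil8^{-k}n\rceil$ such that, for $k<m$, $S_k$ is disjoint from $S_{k+1}$ and
\[
\sum_{j\in S_{k+1}}\xi_{i,j}\,\ge\,|S_{k+1}|/4\qquad\text{for all }i\in S_k\,.
\]
This is possible because, by \eqref{eq:ones}, at most $Cn^2/|S_{k+1}|^2\le C64^m=o(n)$ indices violate the inequality.

Consider consecutive time intervals of lengths $2^{-m},\dots,2^{-1}$. Stage $k$ takes place on the interval of length $2^{-k}$, and it succeeds if all particles of $S_k$ are in $[1/2,\infty)$ at its end. By comparison with independent copies of the process in (b), with $\eta=1/n$, stage $m$ succeeds with probability at least $\exp(-Cn4^{-m}\log^2n)\ge e^{-Cn}$.

Suppose that stage $k+1$ has succeeded. As long as the particles of $S_{k+1}$ stay in $[1/4,\infty)$, those of $S_k$ have drift at least $8^{-k-2}$. Compare the former with the process in (a), with $\eta=0$ and $X_0=1/2$, and the latter with the process in (b). These comparison processes are independent of each other and of the past. So stage $k$ succeeds with conditional probability at least $\exp(-Cnk^24^{-k})$. Since $\sum_kk^24^{-k}<\infty$, all stages succeed with probability at least $e^{-Cn}$, and then $A_n$ occurs.
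\end{proof}

\section{The first order correction: the proofs}\label{sec:exp}
In this section (E) holds and $\ninf f\le1$.

\subsection{The expansion}

\begin{lemma}\label{lem:K}
Equation \eqref{eq:v} has a unique solution with $\sup_t\sqrt{T-t}\,\ninf{v_t}<\infty$, and this supremum is at most $C$. The kernel $K^{\nu,f}$ is bounded by $C$ and $C$-Lipschitz, and $\ninf{K^{\nu,f}-K^{\nu',f}}\le C\dbl(\nu,\nu')$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad} the integral in \eqref{eq:v} is bounded by $C\int_t^T(s-t)^{-1/2}\ninf{v_s}\dd s$. So the Neumann series of this Volterra equation converges, which gives the first claim. The bound on $K^{\nu,f}$ follows, and so does the Lipschitz bound, by \eqref{eq:grad} and $\int_0^T(t(T-t))^{-1/2}\dd t<\infty$.

Let $v'$ correspond to $\nu'$ and let $\delta=\dbl(\nu,\nu')$. By Lemma~\ref{lem:stab}, for $t\ge t_0>0$,
\[
\ninf{v_t-v'_t}\,\le\,C\int_t^T(s-t)^{-1/2}\Big(\ninf{v_s-v'_s}+\delta\,t_0^{-1/2}(T-s)^{-1/2}\Big)\dd s\,.
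\]
Iterating gives $\ninf{v_{t_0}-v'_{t_0}}\le C\delta t_0^{-1/2}$. Insert this and the last bound of Lemma~\ref{lem:stab} in \eqref{eq:K}.
\end{proof}

\begin{lemma}\label{lem:conc}
Eventually the following holds for all $x$, all $t\in(0,T]$ and all measurable $u:\R^d\to\R^d$ with $\ninf u\le1$. Write $\mu_t=\mu^{m_x}_t$, $q_t=q^{m_x}_t$, $G(y,z)=u(y)\cdot\Gamma(y,z)$ and
\[
\Psi_G(y)\,:=\,n\big\la G,(m_y-\mu_t)^{\otimes2}\big\ra+\frac1{np}\sum_{i,j}\hx_{i,j}G(y_i,y_j)\,.
\]
Then
\[
\bE^\xi_x\Big|\Psi_G(\theta_t)-\frac1{np}\sum_{i,j}\hx_{i,j}\big\la G,q_t(x_i,\cdot)\otimes q_t(x_j,\cdot)\big\ra\Big|\,\le\,C\Lambda_t\,n\gep_n(x)^2\,.
\]
\end{lemma}

\begin{proof}
Let $Y,Z$ be independent with law $\bigotimes_iq_t(x_i,\cdot)$. By independence, $\bE\Psi_G(Y)$ differs from the sum in the statement only through terms with $i=j$. These contribute at most $C(1+1/p)\le Cn\gep_n(x)^2$. By \eqref{eq:DV} and Proposition~\ref{prop:ent} it therefore suffices to prove
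\begin{equation}\label{eq:goal}
\log\bE\exp\big(c|\Psi_G(Y)-\bE\Psi_G(Y)|\big)\,\le\,C\Lambda_t\,n\gep_n(x)^2\,.
\end{equation}
Let $\Delta_i$ be the change in $\Psi_G(Y)$ when $Y_i$ is replaced by $Z_i$. The exponential Efron-Stein inequality \cite[Theorem 2]{BLM}, with its free parameter equal to $1/(2|\lambda|)$ and followed by Jensen's inequality, states that
\begin{equation}\label{eq:ES}
\bE\exp\big(\lambda(\Psi_G(Y)-\bE\Psi_G(Y))\big)\,\le\,\bE\exp\Big(2\lambda^2\sum_i\Delta_i^2\Big)\,,\qquad\lambda\in\R\,.
\end{equation}
With $\tilde G(y,z):=G(y,z)+G(z,y)$ we have
\begin{multline*}
\Delta_i\,=\,\big\la\tilde G(Z_i,\cdot)-\tilde G(Y_i,\cdot),m_Y-\mu_t\big\ra+\frac1{np}\sum_j\hx_{i,j}\big(G(Z_i,Y_j)-G(Y_i,Y_j)\big)\\
+\frac1{np}\sum_j\hx_{j,i}\big(G(Y_j,Z_i)-G(Y_j,Y_i)\big)+O\Big(\frac1{np}\Big)\,.
\end{multline*}
In the first sum the factors $u(Z_i)$ and $u(Y_i)$ do not depend on $j$. In the second, the components of $u(Y_j)$ play the role of the vector $s$ in the definition of $[\,\cdot\,]$. Hence
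\begin{multline*}
c\sum_i\Delta_i^2\,\le\,\sum_i\la\tilde G(Z_i,\cdot),m_Y-\mu_t\ra^2+\sum_i\la\tilde G(Y_i,\cdot),m_Y-\mu_t\ra^2\\
+\frac{N(Y,Y)+N(Y,Z)+N(Z,Y)+n}{np}\,.
\end{multline*}
The first two sums are controlled by \eqref{eq:hoef}. For each of the three variables $N$, Jensen's inequality and \eqref{eq:master} give
\[
\bE e^{cN/(np)}\,\le\,\big(\bE e^{cN}\big)^{1/(np)}\,\le\,\exp\big(C\Lambda_t\,n\gep_n(x)^2\big)\,.
\]
H\"older's inequality and \eqref{eq:ES}, with $\lambda=\pm c$ small, now give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Take $\nu=m_x$ in \eqref{eq:v} and write $\mu_t=\mu^{m_x}_t$. Let $b^i_t:=\Gamma[\mu^n_t](\theta^i_t)+c_i(\theta_t)$ be the interaction term in \eqref{eq:sys}, so $|b^i_t|\le CD_i/(np)$. Apply \eqref{eq:duh} to $\theta^i$, with the function $f$ at time $T$ and with the function $h_s$ at time $s$. Integrate the second identity in $s$ and add it to the first. By Fubini's theorem for the drift terms and \eqref{eq:v},
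\begin{equation}\label{eq:one}
f(\theta^i_T)+\int_0^Th_s(\theta^i_s)\dd s\,=\,u_0(x_i)+\int_0^Tv_t(\theta^i_t)\cdot b^i_t\dd t+\mathcal M^i\,,
\end{equation}
where $u_0:=U_Tf+\int_0^TU_sh_s\dd s$ and $\mathcal M^i$ collects the stochastic integrals. These are bounded martingales driven by $B^i$, and $\int_0^T\ninf{h_s}\dd s\le C$. So the $\mathcal M^i$ are centered and orthogonal, and $|\mathcal M^i|\le C(1+D_i/(np))$. By \eqref{eq:ones}, $\mathcal M:=\frac1n\sum_i\mathcal M^i$ has the stated properties.

The same computation for the nonlinear process gives, after taking expectations,
\[
\la f,\mu_T\ra+\int_0^T\la h_s,\mu_s\ra\dd s\,=\,\la u_0,m_x\ra+\int_0^T\la G_t,\mu_t^{\otimes2}\ra\dd t\,.
\]
Subtract this from the average of \eqref{eq:one} over $i$. Using $\la h_t,\mu_t\ra=2\la G_t,\mu_t^{\otimes2}\ra$ and
\[
\la G_t,(\mu^n_t-\mu_t)^{\otimes2}\ra\,=\,\la G_t,(\mu^n_t)^{\otimes2}\ra-\la h_t,\mu^n_t\ra+\la G_t,\mu_t^{\otimes2}\ra\,,
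\]
we obtain
\[
\la f,\mu^n_T-\mu_T\ra\,=\,\mathcal M+\frac1n\int_0^T\Psi_{G_t}(\theta_t)\dd t\,.
\]
By Lemmas~\ref{lem:K} and~\ref{lem:conc} this is \eqref{eq:exp}, with
$\bE^\xi_x|\mathcal R|\le C\gep_n(x)^2\int_0^T\Lambda_t(T-t)^{-1/2}\dd t\le C\gep_n(x)^2$.
\end{proof}

\subsection{The worst initial datum}
We have to maximize $W_K(x):=\frac1{n^2p}\sum_{i,j}\hx_{i,j}K(x_i,x_j)$ over the rearrangements of $x$. We reduce to finitely many positions, replace the graph by Gaussian variables, and then let $n\to\infty$.

\begin{lemma}\label{lem:cont}
Eventually, for all $K=K^{\nu,f}$ and all $x,x'$, with $\delta:=\frac1n\sum_i(|x_i-x'_i|\wedge1)$,
\[
|W_K(x)-W_K(x')|\,\le\,C\sqrt\delta\,\big(\gep_n(x)+\gep_n(x')\big)\,.
\]
\end{lemma}

\begin{proof}
We change the first argument of $K$, and then the second. Fix $t$. Let $(Y_i,Y'_i)$ be independent maximal couplings of $q^\nu_t(x_i,\cdot)$ and $q^\nu_t(x'_i,\cdot)$. By \eqref{eq:grad} the expected number of $i$ with $Y_i\ne Y'_i$ is at most $Cn\delta/\sqrt t$. Let $Z$ be independent of them, with law $\bigotimes_jq^\nu_t(x_j,\cdot)$. The contribution of time $t$ in \eqref{eq:K} to $\sum_{i,j}\hx_{i,j}(K(x_i,x_j)-K(x'_i,x_j))$ is
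\[
\bE\sum_i\ind_{Y_i\ne Y'_i}\sum_j\hx_{i,j}\big(G_t(Y_i,Z_j)-G_t(Y'_i,Z_j)\big)\,.
\]
By the Cauchy-Schwarz inequality its modulus is at most
\[
C\ninf{v_t}\big(n\delta/\sqrt t\big)^{1/2}\big(np\,\bE[N(Y,Z)+N(Y',Z)]\big)^{1/2}\,.
\]
By \eqref{eq:master} and Jensen's inequality the expectation is at most $Cn\Lambda_t(\ell_n(x)+\ell_n(x'))$. Dividing by $n^2p$ and integrating in $t$ gives the required bound. The second argument is treated in the same way, using the column sums in the definition of $[\,\cdot\,]$.
\end{proof}

For $p<1$ put $\eta_{i,j}:=\hx_{i,j}/\sqrt{p(1-p)}$ and
\[
\mathsf Z_n(K,y)\,:=\,\sqrt{\frac{np}{1-p}}\max_\pi W_K(\pi y)\,=\,n^{-3/2}\max_\pi\sum_{i,j}\eta_{i,j}K(y_{\pi(i)},y_{\pi(j)})\,.
\]
In the next two lemmas the $y_i$ take values in $\{1,\dots,r\}$ and $K$ is an $r\times r$ matrix. There are at most $r^n$ distinct rearrangements, so the Gaussian maximal inequality gives
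\begin{equation}\label{eq:lipK}
|\sG_n(K,y)-\sG_n(K',y)|\,\le\,\sqrt{2\log r}\,\ninf{K-K'}\,.
\end{equation}

\begin{lemma}\label{lem:univ}
Assume $np(1-p)\to\infty$. Then $\bbP$-almost surely, for every $r$, $\mathsf Z_n(K,y)-\sG_n(K,y)\to0$ uniformly in $\ninf K\le1$ and $y\in\{1,\dots,r\}^n$.
\end{lemma}

\begin{proof}
For $\beta>0$, the maximum $\mathsf Z_n$ is within $\beta^{-1}\log r$ of
\[
\frac1{\beta n}\log\sum_z\exp\Big(\frac\beta{\sqrt n}\sum_{i,j}\eta_{i,j}K(z_i,z_j)\Big)\,,
\]
where $z$ runs over the distinct rearrangements of $y$. The third derivative of this function in each $\eta_{i,j}$ is at most $8\beta^2n^{-5/2}$ in modulus. The variables $\eta_{i,j}$ and $g_{i,j}$ have the same first two moments, and third absolute moments at most $(p(1-p))^{-1/2}$. Replacing them one at a time and using Taylor's formula gives
\[
|\bbE\mathsf Z_n-\sG_n|\,\le\,2\beta^{-1}\log r+C\beta^2\big(np(1-p)\big)^{-1/2}\,.
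\]
So $\bbE\mathsf Z_n-\sG_n\to0$ uniformly.

Now reveal the $\eta_{i,j}$ one at a time. Since each takes two values, the increments of the Doob martingale of $\mathsf Z_n$ have the form $\alpha_{i,j}\eta_{i,j}$, with $\alpha_{i,j}$ predictable and $|\alpha_{i,j}|\le n^{-3/2}$. For large $n$ we have $|\eta_{i,j}|\le\sqrt n$. So the increments are bounded by $1/n$, and their conditional variances add up to at most $1/n$. Bernstein's inequality for martingales gives $\bbP(|\mathsf Z_n-\bbE\mathsf Z_n|>u)\le2e^{-nu^2/3}$ for $0<u\le1$.

Finally, $\mathsf Z_n$ depends on $y$ only through $m_y$, which takes at most $(n+1)^r$ values, and $\mathsf Z_n$ is $n$-Lipschitz in $K$. A union bound over $m_y$ and over an $n^{-2}$-net of matrices involves polynomially many terms, and Borel-Cantelli concludes.
\end{proof}

The next lemma is the only place where we use the convergence of the free energy of non-convex spin glasses. We need the following case of \cite[Theorem 1.1]{Ho}; see also \cite{CHI}.

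\smallskip
\noindent\emph{Let $P_1$ be a finitely supported probability on the unit ball of $\R^r$ and let $\Xi$ be a polynomial on $\R^{r\times r}$. Suppose that for each $n$ there is a centered Gaussian field $\mathcal H_n$ on $(\R^r)^n$ with $\bbE\mathcal H_n(\tau)\mathcal H_n(\tau')=n\Xi(R)$, where $R=\frac1n\sum_i\tau_i(\tau'_i)^{\mathsf T}$. Then}
\begin{equation}\label{eq:Ho}
\frac1n\bbE\log\int\exp\Big(\mathcal H_n(\tau)-\frac12\operatorname{Var}\mathcal H_n(\tau)\Big)P_1^{\otimes n}(\mathrm d\tau)
\end{equation}
\emph{converges as $n\to\infty$.}
\smallskip

We will use the variance term in \eqref{eq:Ho} to impose the constraint on the empirical measure.

\begin{lemma}\label{lem:limit}
If $m_y\to\nu$, then $\sG_n(K,y)$ converges to a limit that depends only on $K$ and $\nu$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $r$ and $K$. Identify $\{1,\dots,r\}$ with the canonical basis $\mathcal B$ of $\R^r$, so that $m_\tau=\frac1n\sum_i\tau_i$ for $\tau\in\mathcal B^n$. The field $\mathcal H(\tau):=n^{-1/2}\sum_{i,j}g_{i,j}\,\tau_i\cdot K\tau_j$ has covariance $n\operatorname{tr}(K^{\mathsf T}RKR^{\mathsf T})$. On $\mathcal B^n$ its variance is $n\,m_\tau\cdot Sm_\tau$, with $S_{a,b}:=(K_{a,b}^2+K_{b,a}^2)/2$.

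Fix $\beta\ge1$, and let $\lambda:=\beta(1+\lVert S\rVert)$, where $\lVert S\rVert$ is the operator norm. The matrix $A:=2\beta\lambda\,\mathrm{Id}-\beta^2S$ is positive definite. Let $o:=(1,\dots,1)\in\R^r$. For an integer $k\ge2$ define, with new independent standard Gaussian vectors $g'$ in $\R^r$,
\[
\mathcal H'(\tau)\,:=\,n^{-(k-1)/2}\sum_{i_1,\dots,i_k}\frac1k\sum_{l=1}^k\big(g'_{i_1,\dots,i_k}\cdot A^{1/2}\tau_{i_l}\big)\prod_{l'\ne l}(o\cdot\tau_{i_{l'}})\,.
\]
Its covariance is $n$ times the polynomial
\[
\frac1k\operatorname{tr}(AR)\,(o\cdot Ro)^{k-1}+\frac{k-1}k\,\big(Ro\cdot AR^{\mathsf T}o\big)\,(o\cdot Ro)^{k-2}\,.
\]
On $\mathcal B^n$ we have $Ro=m_\tau$, $R^{\mathsf T}o=m_{\tau'}$ and $o\cdot Ro=1$. So there $\mathcal H'$ has the same law as
\[
k^{-1/2}\sum_{i=1}^ng'_i\cdot A^{1/2}\tau_i+\sqrt{n(1-1/k)}\;g'_0\cdot A^{1/2}m_\tau\,.
\]
Hence $\bbE\max_{\mathcal B^n}|\mathcal H'|\le C_\beta(n/\sqrt k+\sqrt n)$, and on $\mathcal B^n$ half the variance of $\beta\mathcal H+\mathcal H'$ is within $C_\beta n/k$ of $\beta\lambda n|m_\tau|^2$.

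Take $\mathcal H_n=\beta\mathcal H+\mathcal H'$, and let $P_1$ give the $a$-th basis vector a mass proportional to $e^{2\beta\lambda\nu_a}$. Up to an additive constant independent of $n$ and $k$, \eqref{eq:Ho} is then within $C_\beta(k^{-1/2}+n^{-1/2})$ of $\beta\Phi_n(\beta)$, where
\[
\Phi_n(\beta)\,:=\,\frac1{\beta n}\bbE\log\sum_{\tau\in\mathcal B^n}\exp\Big(\beta\big(\mathcal H(\tau)-\lambda n|m_\tau-\nu|^2\big)\Big)\,.
\]
Since $k$ is arbitrary, $\Phi_n(\beta)$ converges as $n\to\infty$.

It remains to compare $\Phi_n(\beta)$ with $\sG_n(K,y)=\frac1n\bbE\mathcal H^*$, where $\mathcal H^*:=\max_{m_\tau=m_y}\mathcal H(\tau)$. Keeping one term of the sum gives $\Phi_n(\beta)\ge\sG_n(K,y)-o(1)$. For the converse fix $\delta>0$ and let $n$ be large. If $|m_\tau-\nu|\le\delta$, then $\tau$ differs in at most $C\delta n$ sites from a rearrangement $\tau'$ of $y$, and $\mathcal H(\tau)-\mathcal H(\tau')$ has variance at most $C\delta n$. The expected maximum of these differences is at most $Cn\sqrt\delta$. If $|m_\tau-\nu|>\delta$, then
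\[
\mathcal H(\tau)-\lambda n|m_\tau-\nu|^2-\mathcal H^*\,\le\,2\max|\mathcal H|-\lambda n\delta^2\,\le\,\frac{\max|\mathcal H|^2}{\lambda n\delta^2}\,,
\]
and $\bbE\max_{\mathcal B^n}|\mathcal H|^2\le Cn^2$. Therefore
\[
\limsup_n|\Phi_n(\beta)-\sG_n(K,y)|\,\le\,C\big(\beta^{-1}+\sqrt\delta+\beta^{-1}\delta^{-2}\big)\,.
\]
The right side can be made arbitrarily small and $\Phi_n(\beta)$ does not depend on $y$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:worst}]
Call $E_n(f)$ the expression under the limit in \eqref{eq:worst}. By Theorem~\ref{th:exp}, $E_n(f)-\mathsf Z_n(K^{m_x,f},x)\to0$ uniformly in $f$.

Let $\nu$ have finite support, and let $M$ bound the logarithmic moments of $\nu$ and of the $m_x$. Choose $y=y^{(n)}$ with coordinates in the support of $\nu$ and $m_y\to\nu$. By Birkhoff's theorem we can label it so that $\frac1n\sum_i(|x_i-y_i|\wedge1)=\dbl(m_x,m_y)$. By Lemmas~\ref{lem:K}, \ref{lem:univ} and~\ref{lem:limit}, together with \eqref{eq:lipK}, $\mathsf Z_n(K^{m_x,f},y)$ converges to $\sG(K^{\mu_0,f},\nu)$ uniformly in $f$. Applying Lemma~\ref{lem:cont} to all the pairs $(\pi x,\pi y)$, we get
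\begin{equation}\label{eq:cauchy}
\limsup_n\sup_{\ninf f\le1}\big|E_n(f)-\sG(K^{\mu_0,f},\nu)\big|\,\le\,C\sqrt{\frac{M\,\dbl(\mu_0,\nu)}{1-\limsup_np_n}}\,.
\end{equation}
By Fatou's lemma $\mu_0$ has a finite logarithmic moment. So there are finitely supported $\nu\to\mu_0$ with bounded logarithmic moments, for instance the empirical measures of a typical sample from $\mu_0$. Thus \eqref{eq:cauchy} shows that $E_n(f)$ converges uniformly in $f$ to a bounded function of $f$, and that $\sG(K^{\mu_0,f},\nu)$ has the same limit along every such approximation. This proves \eqref{eq:worst}, and \eqref{eq:worstTV} follows by taking the supremum over $f$.

Let $K=K^{\mu_0,f}$. If $K$ is constant on $(\operatorname{supp}\mu_0)^2$, the approximation by a sample gives $\sG(K,\mu_0)=0$. Otherwise, after possibly transposing $K$, there are $a,b,z\in\operatorname{supp}\mu_0$ with $K(a,z)\ne K(b,z)$. By continuity $|K(a',z')-K(b',z')|\ge\delta>0$ for $a',b',z'$ in three open balls around these points.

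There is $\alpha>0$ with the following property. If $m_y$ is close enough to $\mu_0$ and $n$ is large, there are disjoint index sets $\{i_1,\dots,i_m\}$, $\{j_1,\dots,j_m\}$ and $I$, each of size $m\ge\alpha n$, on which $y$ takes values in the three balls respectively. For $s\in\{0,1\}^m$ exchange $y_{i_k}$ and $y_{j_k}$ whenever $s_k=1$, and let $X_s$ be the corresponding Gaussian sum in the definition of $\sG_n$. The entries $(i_k,j)$ with $j\in I$ give $\bbE(X_s-X_{s'})^2\ge\delta^2m\sum_k|s_k-s'_k|$. By the Sudakov-Fernique inequality, with independent standard Gaussian variables $g_k$,
\[
\sG_n(K,y)\,\ge\,n^{-3/2}\,\delta\sqrt m\;\bbE\max_s\sum_{k=1}^mg_ks_k\,\ge\,\tfrac13\,\delta\,\alpha^{3/2}\,.
\]
This bound passes to the limit, so $\sG(K,\mu_0)>0$.
\end{proof}

\end{document}
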